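\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\FS}{FS}

\title{Completeness and non-completeness of random sequences of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Erd\H{o}s--R\'enyi random set of integers, which contains each $n$
independently with probability $p_n$. We ask when it is complete, that is, when every
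large integer is a sum of distinct elements. For arbitrary $p_n\downarrow0$ with
$\sum p_n=\infty$ we prove that the set is almost surely complete if an explicit series
converges, and almost surely incomplete if it diverges. In particular, the sharp
threshold is $p_n=\log\log n/(n\log\log\log n)$. We also give a necessary and
sufficient condition for the completeness of sequences with i.i.d.\ increments,
for which a finite moment of order $1/2$ was known to suffice.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine which random sequences of integers are complete, in two
standard models. A set $A\subset\N$ is \emph{complete} if every sufficiently large
integer is a sum of distinct elements of $A$. The models are the following.
\begin{enumerate}
\item Each $n$ belongs to $A$ with probability $p_n$, independently of the others,
and the probabilities decrease. This model goes back to Erd\H{o}s and R\'enyi \cite{ER}.
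\item The differences of consecutive elements of $A$ are independent and identically
distributed.
\end{enumerate}

Suppose that $a\in A$ exceeds the sum of all smaller elements by at least $2$. We call
such an element a \emph{jump}. Then $a-1$ is not a subset sum, so a complete set has
finitely many jumps. Brown \cite{Brown} observed that a set with no jump at all
represents every positive integer. However, a set with a single jump can miss infinitely
many integers (Example \ref{ex:fib}).

The known general criteria for completeness therefore ask for much more.
Cassels \cite{Cassels} assumes an equidistribution condition together with
$|A\cap(n,2n]|/\log\log n\to\infty$. In the first model this corresponds to
$np_n/\log\log n\to\infty$. Bergelson and Simmons \cite{BS} require, besides
equidistribution, three disjoint subsequences, each of which satisfies Brown's condition
up to an additive constant. Conlon, Fox and Pham \cite{CFP} use denser random sequences
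to obtain robust forms of completeness. For the second model Crossen Brown, Mkrtchyan
and Pakianathan \cite{CMP} proved completeness when the increments have a finite moment
of order $1/2$. To our knowledge no necessary and sufficient condition was known in
either model.

Our main result (Theorem \ref{thm:main}) says that in the first model the jumps are the
only obstruction, and that their expected number decides the question. We assume no
regularity of the probabilities beyond monotonicity. For slowly varying $np_n$ the
criterion becomes a test involving the Gamma function (Corollary \ref{cor:test}), which
gives the threshold in the abstract. In Appendix \ref{app} we settle the second model
for every increment distribution (Theorem \ref{thm:renewal}).

\section{Notation}

We write $\N=\{1,2,\dots\}$ and $e(t)=e^{2\pi it}$. Euler's constant is denoted by
$\gamma$. The following symbols are used throughout.

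\begin{center}
\begin{tabular}{l|l}
symbol & meaning\\ \hline
$\Sigma(B)$ & the sum of the elements of a finite set $B\subset\N$\\
$\FS(B)$ & the set of all $\Sigma(B')$ with $B'\subset B$ finite, including $0$\\
$S_n$ & $\Sigma(A\cap[1,n])$, with $S_0=0$\\
$M_n$ & $\E S_n=\sum_{m\le n}mp_m$\\
$F_n(x)$ & $\PP(S_n\le x)$\\
$G_n$ & the event that $n$ is a jump of $A$\\
$I_j$ & the set of integers in $(2^{j-1},2^j]$
\end{tabular}
\end{center}

\section{Random sets with decreasing probabilities}

We first describe the obstruction for a deterministic set. Then we introduce the random
model and state the main theorem.

\subsection{Jumps and breaks}

\begin{definition}
Let $A\subset\N$ be infinite. An integer $n$ is a \emph{jump} if $n\in A$ and
$S_{n-1}<n-1$. An integer $s\ge0$ is a \emph{break} if $S_{s+1}=s$.
\end{definition}

If $n$ is a jump, then $S_{n-1}$ is a break. Conversely, if $s$ is a break, then the
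first element $n>s+1$ of $A$ is a jump and $S_{n-1}=s$. So jumps and breaks are in
one-to-one correspondence.

\begin{example}\label{ex:fib}
Let $A=\{f_1,f_2,\dots\}=\{2,3,5,8,13,\dots\}$, where $f_{k+2}=f_{k+1}+f_k$. Since
$f_1+\dots+f_k=f_{k+2}-3$, the only jump is $2$. Nevertheless, as is well known, $A$ is
not complete: $f_k-4\notin\FS(A)$ for all $k\ge3$. This is clear for $k=3,4$. For
$k\ge3$, a representation of $f_{k+2}-4$ which uses $f_{k+1}$ yields one of $f_k-4$.
One which avoids $f_{k+1}$ yields a representation of $1$, by passing to the complement
in $\{f_1,\dots,f_k\}$.
\end{example}

\subsection{Definition of the model}

We fix probabilities satisfying
\begin{equation}\label{eq:hyp}
1>p_1\ge p_2\ge\cdots,\qquad p_n\to0,\qquad \sum_np_n=\infty .
\end{equation}
Let $\xi_n$ be independent Bernoulli variables with $\PP(\xi_n=1)=p_n$, and let
$A=\{n:\xi_n=1\}$. The last condition in \eqref{eq:hyp} says that $A$ is almost surely
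infinite. By monotonicity,
\begin{equation}\label{eq:Mn}
M_n\ge p_nn^2/2 .
\end{equation}
Define the numbers $c_s$ by
\[
\sum_{s\ge0}c_sz^s=\prod_{m\ge1}\Big(1+\frac{p_m}{1-p_m}z^m\Big).
\]
The expected number of breaks, and hence of jumps, is
\begin{equation}\label{eq:series}
\mathcal J:=\sum_{s\ge0}c_s\prod_{m\le s+1}(1-p_m)
=\sum_{n\ge1}p_n\,\PP(S_{n-1}<n-1).
\end{equation}

\subsection{The result}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}.
\begin{enumerate}
\item If $\mathcal J<\infty$, then $A$ is almost surely complete.
\item If $\mathcal J=\infty$, then almost surely $A$ has infinitely many jumps, and so
it is not complete.
\end{enumerate}
\end{theorem}

Part (2) is proved in Section \ref{sec:non} and part (1) in Section \ref{sec:comp}.
The event $A\cap[1,m]=\emptyset$ has positive probability for every $m$. Hence in the
first case $A$ almost surely remains complete after the removal of any finite set.

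The next corollary is proved in Section \ref{sec:test}.

\begin{corollary}\label{cor:test}
Assume \eqref{eq:hyp}. Suppose that $\theta_n=np_n$ is eventually non-decreasing,
tends to infinity and satisfies $\theta_{n^2}-\theta_n=O(1/\log\theta_n)$. Then $A$ is
almost surely complete if
\begin{equation}\label{eq:test}
\sum_n\frac{e^{-\gamma\theta_n}}{n\,\Gamma(\theta_n)}<\infty,
\end{equation}
and almost surely incomplete otherwise.
\end{corollary}

\begin{example}[The threshold]\label{ex:threshold}
Write $\log_k$ for the $k$-fold iterated logarithm. Let $c>0$, and for large $n$ let
\[
p_n=\frac{c\,\log_2n}{n\log_3n}.
\]
By Stirling's formula the $n$-th term of \eqref{eq:test} is
$n^{-1}(\log n)^{-c(1-\varepsilon_n)}$, where
$\varepsilon_n=(\log_4n+O(1))/\log_3n$. Hence $A$ is almost surely complete for $c>1$
and almost surely incomplete for $c\le1$. More precisely, if $\theta_n$ is the large
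solution of
\[
e^{\gamma\theta}\Gamma(\theta)=(\log n)(\log_2n)^{b},
\]
then completeness holds exactly when $b>1$. In all these cases almost surely
infinitely many of the blocks $I_j$ contain no element of $A$, by the Borel--Cantelli
lemma.
\end{example}

\begin{remark}
Completeness is preserved by adding elements. So Example \ref{ex:threshold} also covers
monotone sequences $(p_n)$ that do not tend to zero.

The case $p_n=\theta/n$ with $\theta$ fixed arises in the study of random permutations
\cite{PPR,EFG}. Its continuous analogue was proposed by Arratia \cite{Arratia}. There
the subset sums have positive Lebesgue measure precisely when $\theta>1/\log2$, by a
theorem of Peres, Simon and Solomyak \cite{PSS}. In contrast, no fixed $\theta$ gives
completeness (see Lemma \ref{lem:mass}).
\end{remark}

In both parts of the proof we use the following case of the Kolmogorov--Rogozin
inequality, see \cite[Chapter III]{Petrov}.

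\begin{fact}\label{fact:KR}
There is an absolute constant $C$ such that for every $0<\lambda<n$,
\[
\sup_x\PP(x\le S_n\le x+\lambda)\le
C\Big(\sum_{\lambda<m\le n}\min(p_m,1-p_m)\Big)^{-1/2}.
\]
\end{fact}

\section{Non-completeness}\label{sec:non}

In this section we prove part (2) of Theorem \ref{thm:main} by the second moment method.
The events $G_n$ can be strongly dependent: a jump at $n$ forces $S_n$ to be small, and
this can make many later jumps likely. We will therefore resample $A\cap[1,n]$, and let
the position of the later break move accordingly.

Fix $n_0$ with $p_{n_0}\le1/2$. Let $N_R$ be the number of jumps in $[n_0,R]$.

\begin{proposition}\label{prop:second}
There is a constant $C$ such that $\E N_R^2\le C(1+\E N_R)^2$ for all integers
$R\ge n_0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(2), assuming Proposition \ref{prop:second}]
Since $\E N_R\to\infty$, the Paley--Zygmund inequality shows that there are infinitely
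many jumps with positive probability. Let
\[
D=\limsup_{a\in A,\ a\to\infty}(a-S_{a-1})\in\mathbb Z\cup\{\pm\infty\}.
\]
There are infinitely many jumps if and only if $D\ge2$. For every $n$ the variable
$D+S_n$ depends only on $(\xi_m)_{m>n}$. Hence $\PP(D=d)\le\sup_x\PP(S_n=x)$ for every
integer $d$. By Fact \ref{fact:KR} with $\lambda=1/2$, this bound tends to zero as
$n\to\infty$. Thus $D=\pm\infty$ almost surely. So the tail event $\{D=+\infty\}$ has
positive probability, and therefore probability one.
\end{proof}

The next lemma bounds the cost of the resampling. It rests on the size-biasing identity
for sums of independent variables (compare \cite{Arratia}).

\begin{lemma}\label{lem:ratio}
If $n\ge n_0$ and $x\ge3n$, then
\[
\frac{\PP(G_n)}{F_n(x)}\le2\PP(G_n)+\frac{48}{x}.
\]
\end{lemma}

\begin{proof}
If $x\ge2M_n$, then $F_n(x)\ge1/2$ by Markov's inequality. So assume $x<2M_n$. For every
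$y\ge0$,
\[
(y+n)F_n(y+n)\ge\E\big[S_n\mathbf 1_{\{S_n\le y+n\}}\big]
=\sum_{m\le n}mp_m\,\PP(S_n-m\xi_m\le y+n-m)\ge M_nF_n(y).
\]
Taking $y=n$ and $y=2n$ gives $F_n(n)\le6n^2M_n^{-2}F_n(3n)$. Moreover
$\PP(G_n)\le2p_nF_n(n)$, because $p_n\le1/2$. By \eqref{eq:Mn},
\[
\frac{\PP(G_n)}{F_n(x)}\le\frac{12p_nn^2}{M_n^2}\le\frac{24}{M_n}\le\frac{48}{x}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:second}]
For an integer $y\ge0$ let
\[
H(n,y)=\{S_{n+y}-S_n=y\}.
\]
This event is independent of $A\cap[1,n]$, and it is empty for $0<y\le n$.

Suppose that $n<m$ are jumps in $[n_0,R]$, and put $y=S_{m-1}-S_n$. Then
$n+y\le S_{m-1}<m-1$, and the elements of $A$ in $(n,m)$ are at most $y$. So $H(n,y)$
occurs, and $m$ is the first element of $A$ after $n+y$. Consequently
\begin{equation}\label{eq:pairs}
\E\binom{N_R}{2}\le\sum_{n=n_0}^R\ \sum_{y=0}^R\PP(G_n)\,\PP(H(n,y)).
\end{equation}
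The terms with $y=0$ contribute $\E N_R$. We divide the terms with $y>n$ into two classes.

\medskip
\noindent\emph{Class I: $3np_y>1$.}
Fix $n$. If $H(n,y)$ and $H(n,y')$ both occur and $y<y'$, then $y'-y$ is a non-empty sum
of integers larger than $n+y$, so $y'>2y$. Hence, for each $i\ge0$, the events $H(n,y)$
with $2^in<y\le2^{i+1}n$ are disjoint.

Let $i\ge1$, and suppose that this range contains some $y$ of Class I. By monotonicity,
the number of elements of $A$ in $(2^{i-1}n,2^in]$ then has mean at least $2^i/6$. Its
variance is at most its mean. Each of the events $H(n,y)$ in this range forces the number
to be at most $3$. By Chebyshev's inequality their probabilities add up to $O(2^{-i})$,
with an absolute constant. Summing over $i$ and $n$, we see that Class I contributes
$O(\E N_R)$ to \eqref{eq:pairs}.

\medskip
\noindent\emph{Class II: $3np_y\le1$.}
Let
\[
H'(n,y)=\{S_n\le1/p_y\}\cap H(n,y)\cap\{A\cap(n+y,\,n+y+1/p_y]=\emptyset\}.
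\]
The three events on the right are independent. The last one has probability at least
$(1-p_y)^{1/p_y}\ge1/4$. So by Lemma \ref{lem:ratio},
\begin{equation}\label{eq:resample}
\PP(G_n)\PP(H(n,y))\le\frac{4\PP(G_n)}{F_n(1/p_y)}\,\PP(H'(n,y))
\le4\big(2\PP(G_n)+48p_y\big)\PP(H'(n,y)).
\end{equation}
On $H'(n,y)$ the elements of $A$ up to $n+y+1/p_y$ add up to $s=S_n+y$, and
$s+1\le n+y+1/p_y$. Therefore $s$ is a break. Also $s\le R':=R+1/p_R$.

Now fix a realization of $A$ and a break $s$. Consider all pairs $(n,y)$ of Class II for
which $H'(n,y)$ occurs and $S_n+y=s$. Each $n$ appears in at most one of them. If there
are any, let $(n_1,y_1)$ be the pair with the largest $n$. Every other pair has
$y\ge y_1$, whence $p_y\le p_{y_1}\le1/(3n_1)$. There are at most $n_1$ pairs, so
the sum of $2\PP(G_n)+48p_y$ over them is at most $2\E N_R+16$.

It follows from \eqref{eq:resample} that Class II contributes at most
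\[
4\,(2\E N_R+16)\cdot\E\,\#\{\text{breaks }s\le R'\}.
\]
The jump corresponding to a break does not exceed the next break. Thus the number of
breaks up to $R'$ is at most
\[
1+n_0+N_R+|A\cap(R,R']|.
\]
The last term has mean at most $1$. So Class II contributes $O((1+\E N_R)^2)$, which
completes the proof.
\end{proof}

\section{Completeness}\label{sec:comp}

If $\mathcal J<\infty$, then almost surely there are finitely many jumps. So part (1) of
Theorem \ref{thm:main} follows from the next proposition.

\begin{proposition}\label{prop:complete}
Assume \eqref{eq:hyp}. If $A$ almost surely has finitely many jumps, then it is almost
surely complete.
\end{proposition}

The hypotheses of this proposition are in force throughout the section. We use the
observation behind Brown's criterion.

\begin{fact}\label{fact:extend}
If $\FS(B)\supset\{u,\dots,u+\ell-1\}$, $a\notin B$ and $a\le\ell$, then
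$\FS(B\cup\{a\})\supset\{u,\dots,u+\ell+a-1\}$.
\end{fact}

\begin{remark}[The plan of the proof]
Near the threshold we cannot set aside a fixed proportion of $A$, since the rest might
have infinitely many jumps. Instead we find a scale $n$ and a set $B\subset A\cap[1,n]$
with two properties. First, $\FS(B)$ contains $2n$ consecutive integers. Second,
$\Sigma(B)$ is much smaller than the random fluctuation of $S_n$. Because of the second
property, losing $B$ is unlikely to create a jump beyond $n$. Then Fact \ref{fact:extend}
extends the interval to a half-line.
\end{remark}

\subsection{The choice of the scale}

\begin{lemma}\label{lem:mass}
We have $M_n/n\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $M_n\le Kn$ for some $K\in\N$ and infinitely many $n$. For these $n$ we have
$\PP(S_n\le2Kn)\ge1/2$, and $p_n\le2K/n$ by \eqref{eq:Mn}. If $n$ is large, then
independently of $S_n$ the interval $(n,3Kn]$ misses $A$ with probability at least
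$e^{-12K^2}$. When both events occur, the next element of $A$ is a jump. So the
probability of a jump beyond $n$ does not tend to zero, a contradiction.
\end{proof}

Put $w_i=2^ip_{2^i}$ for $i\ge0$. By monotonicity,
$M_{2^{l+1}}\le1+\sum_{i=0}^l2^{i+1}w_i$. Hence Lemma \ref{lem:mass} gives
\begin{equation}\label{eq:weights}
\sum_{i=0}^l2^{i-l}w_i\longrightarrow\infty\qquad(l\to\infty).
\end{equation}
In particular $(w_i)$ is unbounded. Call $J$ a \emph{record} if $w_J=\max_{i\le J}w_i$.
For a record $J$ we write
\[
n=2^J,\qquad\theta=w_J=np_n,\qquad v_i=\min(w_i,\theta^{1/3})\quad(0\le i\le J).
\]
In the rest of the section $J\to\infty$ along the records, so that $\theta\to\infty$.

The numbers $w_i$ may be small on long stretches. The next lemma shows that even the
truncated numbers $v_i$ are large on average, if we count downwards from $J$.

\begin{lemma}\label{lem:average}
Let $K>0$. For all sufficiently large records $J$ and all $0\le j\le J$,
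\[
\sum_{i=j}^Jv_i\ge K(J-j)+\tfrac12\theta^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $K_1=28K$ and $h=\lceil\log\theta/\log2\rceil$. Choose $l_0$ such that the sum in
\eqref{eq:weights} is at least $K_1+1$ for $l\ge l_0$. Let $h+l_0\le l\le J$. As $J$ is a
record, the terms with $i<l-h$ contribute at most $\theta2^{-h}\le1$ to that sum. We claim
that
\begin{equation}\label{eq:capped}
\sum_{i=l-h}^l2^{(i-l)/4}v_i\ge K_1 .
\end{equation}
This is now clear if $v_i=w_i$ for all these $i$. Otherwise one term is at least
$2^{-h/4}\theta^{1/3}\ge\theta^{1/12}/2$, which exceeds $K_1$ for large $J$.

Sum \eqref{eq:capped} over $j+h+l_0\le l\le J$. Since $\sum_{r\ge0}2^{-r/4}<7$, we obtain
\[
\sum_{i=j}^Jv_i\ge4K(J-j-h-l_0).
\]
This also holds when the range of $l$ is empty. In addition,
$\sum_{i=j}^Jv_i\ge v_J=\theta^{1/3}$. Average these two bounds with weights $1/4$ and
$3/4$. The lemma follows, because $K(h+l_0)\le\theta^{1/3}/4$ for large $J$.
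\end{proof}

\subsection{An interval of subset sums}

For $m\in I_i$ with $2\le i\le J$ put $q_m=v_i2^{-i}$. Then $q_m\le p_{2^i}\le p_m$. So by
independent thinning we obtain a random set $B\subset A\cap(2,n]$ which contains each
$m\in(2,n]$ independently with probability $q_m$.

\begin{lemma}\label{lem:interval}
With probability tending to one, $\Sigma(B)\le\theta^{2/5}n$ and $\FS(B)$ contains $2n$
consecutive integers.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:complete}, assuming Lemma \ref{lem:interval}]
Let $\delta=\theta^{2/5}n$ and
\[
T=\sup_{a\in A,\ a>n}\big(a-1-(S_{a-1}-S_n)\big).
\]
The variable $T$ is independent of $S_n$. There is a jump beyond $n$ exactly when $T>S_n$,
so $\PP(T>S_n)\to0$.

We have $\sum_{n/2<m\le n}p_m\ge\theta/2$. An interval of length $\delta$ is covered by
$O(\theta^{2/5})$ intervals of length $n/2$. Conditioning on $T$ and applying
Fact \ref{fact:KR} with $\lambda=n/2$, we get
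\[
\PP(S_n-\delta<T\le S_n)=O(\theta^{2/5-1/2})\to0 .
\]
Hence with probability tending to one $T\le S_n-\delta$ and the conclusions of
Lemma \ref{lem:interval} hold. We show that $A$ is complete on this event.

Start with the $2n$ consecutive integers in $\FS(B)$, and add the elements of
$A\setminus B$ in increasing order. Fact \ref{fact:extend} applies to each element not
exceeding $n$. When we reach an element $a>n$, the interval constructed so far contains
\[
2n+S_{a-1}-\Sigma(B)\ge S_{a-1}-\delta+1\ge a
\]
integers. The last inequality holds because $T\le S_n-\delta$. So Fact \ref{fact:extend}
applies again. The left endpoint never moves, and therefore $\FS(A)$ contains all large
integers.

The event that $A$ is complete does not depend on $J$, so it has probability one.
\end{proof}

It remains to prove the lemma. We use Fourier inversion, as is classical for partitions
into distinct parts \cite{RS,Cassels}.

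\begin{proof}[Proof of Lemma \ref{lem:interval}]
The number $|B\cap I_i|$ is binomial with mean $v_i/2$. Thus
$\E\Sigma(B)\le\theta^{1/3}n$ and $\E|B\cap I_J|=\theta^{1/3}/2$. So with probability
tending to one, $\Sigma(B)\le\theta^{2/5}n$ and $|B\cap I_J|\ge16$. Define $\sigma\ge0$ by
$\sigma^2=\frac14\sum_{b\in B}b^2$. On this event,
\begin{equation}\label{eq:sigma}
n\le\sigma\le\theta^{2/5}n/2 .
\end{equation}
Let $r(z)$ be the number of subsets of $B$ with sum $z$, and let
$\Phi(t)=\prod_{b\in B}\cos(\pi bt)$. Then
\begin{equation}\label{eq:fourier}
2^{-|B|}r(z)=\int_{-1/2}^{1/2}\Phi(t)\cos\big(2\pi t(z-\Sigma(B)/2)\big)\,dt .
\end{equation}
We show that with probability tending to one this is positive for all integers $z$ with
$|z-\Sigma(B)/2|\le n$. There are at least $2n$ such integers.

\medskip
\noindent\emph{Small frequencies.}
Assume \eqref{eq:sigma}. For $|t|\le1/(6n)$ all factors of $\Phi(t)$ are positive, and the
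cosine in \eqref{eq:fourier} is at least $1/2$. On the smaller range
$|t|\le1/(2\pi\sigma)$ we have $\Phi(t)\ge1-2\pi^2\sigma^2t^2\ge1/2$. So the range
$|t|\le1/(6n)$ contributes at least
\begin{equation}\label{eq:major}
\frac1{4\pi\sigma}\ge\frac1{2\pi\theta^{2/5}n}.
\end{equation}

\medskip
\noindent\emph{Large frequencies.}
Let $1/(6n)<|t|\le1/2$. Let $j(t)$ be the least $i\ge2$ with $2^i|t|\ge1/6$, so that
$j(t)\le J$. Take $i\ge j(t)$ and put $L=|I_i|=2^{i-1}$. Then $L$ is even and
$L|t|\ge1/12$. We claim that
\[
\Big|\frac1L\sum_{m\in I_i}e(mt)\Big|\le\cos(\pi/24).
\]
If $L|t|\le1$, pairing $m$ with $m+L/2$ bounds the left side by $|\cos(\pi Lt/2)|$. If
$L|t|>1$, summing the geometric series bounds it by $1/(2L|t|)<1/2$. This proves the claim.

Since $1-|\cos u|\ge(1-\cos2u)/4$, the claim gives
\[
\sum_{m\in I_i}q_m\big(1-|\cos(\pi mt)|\big)\ge c_0v_i\quad(j(t)\le i\le J),
\qquad c_0:=\frac{1-\cos(\pi/24)}8 .
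\]
By independence and Lemma \ref{lem:average} with $K=2/c_0$,
\[
\E|\Phi(t)|=\prod_m\Big(1-q_m\big(1-|\cos(\pi mt)|\big)\Big)
\le\exp\Big(-2(J-j(t))-\frac{c_0}2\theta^{1/3}\Big).
\]
The set of $t$ with $j(t)=j$ has measure at most $2^{2-j}$. Therefore
\[
\E\int_{1/(6n)<|t|\le1/2}|\Phi(t)|\,dt
\le e^{-c_0\theta^{1/3}/2}\sum_{j=2}^J2^{2-j}e^{-2(J-j)}
\le\frac6n\,e^{-c_0\theta^{1/3}/2}.
\]
This integral does not depend on $z$. By Markov's inequality, it is smaller than the right
side of \eqref{eq:major} with probability tending to one. The lemma follows.
\end{proof}

\section{The threshold}\label{sec:test}

\begin{proof}[Proof of Corollary \ref{cor:test}]
Put $g(\theta)=e^{-\gamma\theta}/\Gamma(\theta+1)$. By Theorem \ref{thm:main} and
\eqref{eq:series}, it suffices to prove
\begin{equation}\label{eq:goal}
\PP(S_{n-1}<n-1)\asymp g(\theta_n).
\end{equation}
By assumption, $\theta_n\log\theta_n$ increases by $O(1)$ when $n$ is squared. So
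$\theta_n\log\theta_n=O(\log\log n)$ and $g(\theta_n)\ge(\log n)^{-O(1)}$. Let
$L=\lceil n^{1/4}\rceil$. Then $\theta_n-\theta_L=O(1/\log\theta_L)$. As
$(\log g)'(\theta)=O(\log\theta)$, we have $g(\theta_L)\asymp g(\theta_n)$.

We recall a standard computation (see \cite{ABT}). Let $T_k^\theta=\sum_{m\le k}mZ_m$,
where the $Z_m$ are independent Poisson variables with means $\theta/m$. Let
$h_k=\sum_{m\le k}1/m$. Up to degree $k$, the generating function of $T_k^\theta$ agrees
with $e^{-\theta h_k}(1-z)^{-\theta}$. Hence for integers $0\le x\le k$,
\[
\PP(T_k^\theta\le x)=e^{-\theta h_k}\frac{\Gamma(x+\theta+1)}{\Gamma(x+1)\Gamma(\theta+1)}.
\]
In particular,
\begin{equation}\label{eq:poisson}
\PP(T_k^\theta\le x)\sim g(\theta)\qquad
\text{if } k\to\infty,\quad 1\le\theta\le\log k,\quad 0\le k-x=O(\sqrt k).
\end{equation}

For $L<m<n$ we couple $\xi_m$ with a Poisson variable of mean $p_m$. The probability that
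some pair disagrees is at most $\sum_{L<m<n}p_m^2\le\theta_n^2/L$. In this range
$\theta_L/m\le p_m\le\theta_n/m$. So outside an event of probability $o(g(\theta_n))$ we
may assume that
\[
T_{n-1}^{\theta_L}-T_L^{\theta_L}\le S_{n-1}\le L^2+T_{n-1}^{\theta_n}.
\]
The second inequality and \eqref{eq:poisson} give the lower bound in \eqref{eq:goal}.

For the upper bound let $k=n+\lceil\sqrt n\rceil$. The events $T_L^{\theta_L}>\sqrt n$ and
$T_k^{\theta_L}\ne T_{n-1}^{\theta_L}$ have probability $O(\theta_nn^{-1/4})$, by Markov's
inequality. Outside them, $S_{n-1}<n-1$ implies $T_k^{\theta_L}\le k$. By
\eqref{eq:poisson}, the last event has probability $(1+o(1))g(\theta_L)$.
\end{proof}

\appendix
\section{Sequences with independent increments}\label{app}

Let $X,X_1,X_2,\dots$ be i.i.d.\ with values in $\N$. We assume that the possible values of
$X$ have greatest common divisor $1$, which is clearly necessary for completeness. Put
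\[
a_k=X_1+\dots+X_k,\qquad s_k=a_1+\dots+a_k,\qquad s_0=0,\qquad A=\{a_1,a_2,\dots\}.
\]
For $x>0$ let $\psi(x)$ be the unique solution $t>0$ of
\[
t\cdot\E\min(1,tX/x)=1 .
\]
The function $\psi$ is non-decreasing, $\psi\ge1$, and $\psi(Cx)\le C\psi(x)$ for $C\ge1$.

\begin{theorem}\label{thm:renewal}
If $\E\psi(X)<\infty$, then $A$ is almost surely complete. If $\E\psi(X)=\infty$, then
almost surely $A$ has infinitely many jumps, and so it is not complete.
\end{theorem}

Since $X\ge1$, we have $\psi(x)\le\sqrt x$ for $x\ge1$. So the theorem contains the result
of \cite{CMP} quoted in the introduction. The test and the next lemma are modelled on
Erickson's criterion \cite{Erickson} for comparing a term of an i.i.d.\ sequence with a sum
of earlier terms.

\begin{lemma}\label{lem:U}
The function $U(x)=\sum_{k\ge0}\PP(s_k\le x)$ satisfies $\psi(x)/4\le U(x)\le8\psi(x)$.
\end{lemma}

\begin{proof}
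Write $t=\psi(x)$. The variable $s_k$ has the law of $\sum_{i\le k}iX_i$. If $k\le t/2$,
then
\[
\PP(s_k>x)\le\sum_{i\le k}\E\min(1,iX/x)\le k/t\le1/2 .
\]
This gives the lower bound. For $i\ge t$, the inequality $1-e^{-u}\ge\frac12\min(1,u)$
yields $\E e^{-iX/x}\le1-1/(2t)$. Also $\PP(s_k\le x)\le e\,\E e^{-s_k/x}$. Hence
\[
U(x)\le\lceil t\rceil+e\sum_{r\ge1}\Big(1-\frac1{2t}\Big)^r\le8t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:renewal}]
Suppose first that $\E\psi(X)=\infty$. Let $E_k=\{X_{k+1}\ge s_k\}$. By Lemma \ref{lem:U},
$\sum_k\PP(E_k)=\E U(X)=\infty$. For $j<k$, the event $E_k$ implies
\[
X_{k+1}\ge\sum_{i=j+2}^k(k-i+1)X_i.
\]
So $\PP(E_j\cap E_k)\le\PP(E_j)\PP(E_{k-j-1})$. By the second moment method, infinitely many
$E_k$ occur with positive probability.

A finite permutation of the $X_i$ changes $s_k$ by an amount which is constant for large
$k$. So by the Hewitt--Savage law, $\limsup_k(X_{k+1}-s_k)>-\infty$ almost surely. As
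$a_{k+1}=a_k+X_{k+1}$ and $a_k\to\infty$, there are infinitely many jumps.

Now suppose that $\E\psi(X)<\infty$. For $0<\varepsilon<1$,
\[
\sum_k\PP(X_{k+1}\ge\varepsilon s_k)=\E U(X/\varepsilon)\le8\varepsilon^{-1}\E\psi(X)<\infty .
\]
Thus $X_{k+1}=o(s_k)$ almost surely. For fixed $r$ we have $a_{k+1-r}\le s_k/r$, and so
$a_{k+1}\le s_k/r+o(s_k)$. Hence almost surely
\begin{equation}\label{eq:small}
a_{k+1}=o(s_k).
\end{equation}
In particular $g:=\sup_{k\ge0}(a_{k+1}-s_k)$ is a positive integer. Following Graham
\cite{Graham}, we split $A$ into a part whose subset sums have bounded gaps and a part whose
subset sums contain a long interval.

Choose possible values $d_1,\dots,d_r$ of $X$, with repetitions allowed, and signs
$\varepsilon_i=\pm1$ such that $\sum_i\varepsilon_id_i=1$. By \eqref{eq:small} there is a $K$
with
\begin{equation}\label{eq:room}
a_{k+1}+2gr\,a_k\le s_k\qquad(k\ge K).
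\end{equation}
Almost surely each $d_i$ occurs infinitely often as an increment. So beyond index $K$ we find
$r$ disjoint pairs of consecutive terms with differences $d_1,\dots,d_r$. Select the larger
term of the $i$-th pair if $\varepsilon_i=1$, and the smaller one otherwise. The sum of this
selection exceeds the sum of the opposite selection by $1$. Let $B$ be the union of $g$
disjoint families of this kind. Then $|B|=2gr$, and $\FS(B)$ contains $g+1$ consecutive
integers.

By \eqref{eq:room} and the definition of $g$, each element of $A\setminus B$ exceeds the sum
of the smaller elements of $A\setminus B$ by at most $g$. By induction, consecutive members of
$\FS(A\setminus B)$ differ by at most $g$. Therefore $\FS(B)+\FS(A\setminus B)$ contains all
large integers.
\end{proof}

\begin{example}
Let $0<\beta<1$ and $\PP(X>x)=\exp(-(\log x)^\beta)$ for $x\in\N$. Then $X$ has no finite
moment of positive order. By Karamata's theorem, $\E\min(1,X/y)\sim\exp(-(\log y)^\beta)$.
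Hence $\tau=\log\psi(e^l)$ satisfies $\tau=(l-\tau)^\beta+o(1)$, and so
\[
\tau=l^\beta-(\beta+o(1))\,l^{2\beta-1}+o(1).
\]
Also $\PP(e^l<X\le e^{l+1})\sim\beta l^{\beta-1}e^{-l^\beta}$. It follows that $A$ is almost
surely complete for $\beta>1/2$ and almost surely incomplete for $\beta\le1/2$.
\end{example}

\begin{example}
Nevertheless, no moment of order $\alpha<1/2$ implies completeness. Take $\alpha<\alpha'<1/2$
and $x_j=2^{j!}$. Let $\PP(X=x_j)=x_j^{-\alpha'}$ for all large $j$, and put the remaining mass
at $1$. Then $\E X^\alpha<\infty$. For $t=x_j^{\alpha'}/2$ and large $j$,
\[
t\cdot\E\min(1,tX/x_j)\le t\,\PP(X\ge x_j)+t^2x_{j-1}/x_j<1 .
\]
So $\psi(x_j)\,\PP(X=x_j)\ge1/2$, and $\E\psi(X)=\infty$.
\end{example}

\end{document}
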